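\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\one}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\mV}{\mathcal V}
\newcommand{\mA}{\mathcal A}
\newcommand{\mE}{\mathcal E}
\newcommand{\bx}{\mathbf x}
\newcommand{\BI}{\mathrm{BI}}

\begin{document}

\title[Rumor spreading on Apollonian networks and $k$-trees]
{Push--pull rumor spreading on random Apollonian networks and random $k$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05C80, 60G70. Secondary 60J80, 68W15}
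\keywords{rumor spreading; random Apollonian network; random $k$-tree; preferential attachment; birth process; Fr\'echet distribution.}

\begin{abstract}
Mehrabian and Pourmiri conjectured that the push--pull protocol needs polynomially many rounds to inform all vertices of a random $k$-Apollonian network. We prove the conjecture and find the exact order and the limit law. On $n$ vertices, the number of rounds divided by $n^{(k-2)/(k^2-1)}$ converges to a Fr\'echet distribution. In the planar case the order is $n^{1/8}$. The same holds for random $k$-trees with exponent $(k-1)/(k^2+k-1)$, which shows that the known lower bound is sharp, and for preferential attachment simplicial complexes with an explicit exponent. We also prove that in all these models the time needed to inform $n-o(n)$ vertices has exact order $\log n$, improving the known polylogarithmic bounds. The proofs represent the degrees on the two sides of a bottleneck by linear birth processes with immigration.
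\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rumor spreading on poorly connected networks}

In the push--pull protocol of \cite{demers}, every vertex of a graph calls a random neighbor in every round, and a rumor known to either party of a call becomes known to both. A logarithmic number of rounds suffices on complete graphs (\cite{karp}), on preferential attachment graphs (\cite{dff}), and on the giant component of power-law Chung--Lu graphs (\cite{fps}). It also suffices on every graph with conductance bounded away from zero (\cite{giakkoupis}).

Random $k$-trees (\cite{gao}) and random $k$-Apollonian networks (\cite{zhou,zhang}) are grown by repeatedly joining a new vertex to a random $k$-clique. They have power-law degrees, logarithmic diameter and high clustering, but their conductance is polynomially small. The protocol was studied on these graphs by \cite{mp}. Up to factors that grow arbitrarily slowly, they proved that $n-o(n)$ vertices are informed after
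\begin{equation}\label{e:mp}
(\log n)^{1+2/k}\log\log n \qquad\text{and}\qquad (\log n)^{(k^2-3)/(k-1)^2}\log\log n
\end{equation}
rounds in the two models, respectively, and that informing all vertices of a random $k$-tree takes at least $n^{(k-1)/(k^2+k-1)}$ rounds. Their lower bound comes from a \emph{barrier}, a small edge cut all of whose endpoints have large degree. The argument does not cover Apollonian networks, and they left a polynomial lower bound for that model as a conjecture. To our knowledge, the conjecture has remained open, and no matching upper bound has been known for $k$-trees. For the latter, the general estimate of \cite{feige} gives only $n^{1-1/k+o(1)}$.

We determine the order of both times in both models, and the limit law of the time to inform all vertices. Our starting point is the method by which \cite{os} study joint degree counts in preferential attachment simplicial complexes. The total attachment weight around a simplex is an affine function of its degree, so that degrees can be expressed through linear birth processes with immigration. Several degrees are then large together because they share a large age, and their joint tail is obtained by mixing Gamma-type limits over a power law. We apply this idea to the $2k$ vertices on the two sides of a barrier. The affine relation appears in earlier forms in \cite{gao}, \cite{br} and \cite{mp}, and continuous-time embeddings go back to \cite{ak}. We use the method of \cite{os}, but none of its limit theorems.

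The main additional step is to show that barriers of one particular shape are the only obstacles that matter. We do this by an exploration of boundedly many vertices, colored by repeated bisection of a distance function. As in \cite{dff}, \cite{fps} and \cite{mp}, vertices of small degree serve as relays between vertices of large degree.

\subsection{Setup}

Fix an integer $k$ and a real number $s$ such that
$$
k\ge2 \text{ and } s\ge0, \qquad\text{or}\qquad k\ge3 \text{ and } s=-1.
$$
A \emph{face} is a $k$-clique. Let $G_0$ be the complete graph on $k$ or on $k+1$ vertices, which we call \emph{initial}. To obtain $G_{n+1}$ from $G_n$, choose a face with probability proportional to its weight and \emph{attach} a new vertex $v$ to it, that is, join $v$ to its $k$ vertices. The \emph{weight} of a face is $1+sj$, where $j$ is the number of vertices attached to it so far. A face is \emph{active} if its weight is positive. We write $\sigma(v)$ for the face chosen by $v$, and we say that $v$ \emph{creates} the $k$ faces $\{v\}\cup\sigma(v)\setminus\{x\}$, $x\in\sigma(v)$.

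The parameter $s$ is the flavor of \cite{br}. The case $s=0$ is the random $k$-tree. The case $s=-1$ is the random $k$-Apollonian network, which is planar for $k=3$. The case $s=1/(1+\delta)$ is the $1$-skeleton of the complex of \cite{os} with parameters $k-1$ and $\delta$. Set
\begin{equation}\label{e:constants}
\tau:=k+s,\quad b:=\tau-1,\quad \kappa:=(k-1)(\tau+1),\quad
\alpha:=\frac{b}{\tau+\kappa}=\frac{k-1+s}{k^2+k-1+ks}.
\end{equation}
Note that $b\ge1$.

If $\sigma(v)$ was created by a vertex, that vertex is the \emph{parent} of $v$. This defines children, ancestors and descendants. The \emph{family} of $v$ consists of $v$ and its descendants. By induction, every vertex of $\sigma(v)$ is initial or is an ancestor of $v$.

Let $Q$ be a clique with $j\le2$ vertices. A vertex attached to a face containing $Q$ creates $k-j$ new faces containing $Q$. Therefore
\begin{equation}\label{e:affine}
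\begin{gathered}
\text{the total weight of the faces containing $Q$ increases by $\tau-j\ge0$}\\
\text{when a vertex is attached to one of them, and is otherwise constant.}
\end{gathered}
\end{equation}
In particular, the total weight of $G_n$ is $W_n=W_0+\tau n$.

We also run the model in continuous time, letting each face receive new vertices at a rate equal to its weight. We write $G(u)$ for the graph at time $u$, $d_x(u)$ for the degree of $x$ in it, and $B_v$ for the birth time of $v$. Once born, the family of a vertex evolves independently of everything outside it. Let $\BI(w,\beta)$ denote the pure birth process that starts at $0$ and jumps from $i$ to $i+1$ at rate $w+\beta i$. By \eqref{e:affine}, if the faces containing $x$ have total weight $w$, then the number of later neighbors of $x$ is a $\BI(w,b)$ process. Similarly, the number of descendants of a vertex is a $\BI(k,\tau)$ process. A vertex of age $a$ has children with intensity $ke^{sa}$.

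The protocol runs on the fixed graph $G_n$. In each round, all vertices independently call a uniformly chosen neighbor. An edge is \emph{used} in a round if one endpoint calls the other. If one endpoint of a used edge is informed when the round begins, both are informed when it ends. Let $R_n(x)$ be the number of rounds needed to inform all vertices when only $x$ is informed at the start. The same calls are used for every source $x$.

Throughout, $X_n$ is a uniformly chosen vertex of $G_n$, and ``whp'' means with probability tending to $1$ as $n\to\infty$. Probabilities refer to the graph, the source and the calls together.

Section \ref{sec:all} concerns the time to inform all vertices. There, Proposition \ref{p:structure} describes the bottlenecks of $G_n$, and Theorem \ref{t:all} gives the limit law of $R_n(X_n)$. Section \ref{sec:most} contains Theorem \ref{t:most}, on the time to inform almost all vertices. The proofs are in Section \ref{sec:proofs}, and some standard estimates are collected in the Appendix.

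\section{Time to inform all vertices}\label{sec:all}

We begin with the barriers that govern the spreading time.

\begin{definition}
Non-initial vertices $v_1,\dots,v_k$ form a \emph{gate} in a graph of the process if the following hold.
\begin{itemize}
\item[(a)] For some ordering $\bx=(x_1,\dots,x_k)$ of $\sigma(v_1)$,
$$
\sigma(v_i)=\{v_1,\dots,v_{i-1},x_i,\dots,x_k\},\qquad i=1,\dots,k.
$$
\item[(b)] No vertex other than $v_2,\dots,v_k$ has been attached to a \emph{side face}. The side faces are the $k^2-1$ faces created by $v_1,\dots,v_k$ other than $\{v_1,\dots,v_k\}$.
\end{itemize}
The \emph{interior} of the gate is the family of $v_1$. A face contained in the interior is called \emph{internal}.
\end{definition}

A gate is determined by its first vertex $v_1$. Its side faces have total weight $k^2-1+s(k-1)=\kappa$. Every vertex of the interior other than $v_1,\dots,v_k$ is attached to an internal face. Hence the edges leaving the interior are exactly $v_ix_j$, $i\le j$. We call them the \emph{cut edges}. There are $k+1-i$ of them at $v_i$, and $i$ of them at $x_i$.

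Our first result says that, apart from gates, $G_n$ can be traversed along short paths whose edges are all used frequently.

\begin{proposition}\label{p:structure}
There are constants $\eta>0$ and $C<\infty$ such that whp the vertices of $G_n$ can be partitioned into a set $U$ of size $n-o(n)$ and interiors of gates, with the following properties.
\begin{itemize}
\item[(i)] Every cut edge of these gates has an endpoint in $U$.
\item[(ii)] Any two vertices in the same part are joined by a path of at most $C\log n$ edges, each having an endpoint of degree at most $n^{(1-\eta)\alpha}\log^2n$.
\end{itemize}
\end{proposition}

The scale of the limit law is expressed through three independent random elements.

First, run the continuous-time process from a single face of weight $1$ with vertices $1,\dots,k$. Denote their degrees by $\widetilde d_i(u)$, and set
$$
\xi_i:=\lim_{u\to\infty}e^{-bu}\,\widetilde d_i(u),\qquad i=1,\dots,k.
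$$
Second, let $A$ be the sum of independent exponential variables with rates $k+i\tau$, $i=1,\dots,k-1$. Third, consider the family of a vertex $o$ born at time $0$. Let $\mV$ be the set of its descendants $v$ for which $o$ is the oldest vertex of $\sigma(v)$. For $v\in\mV$ and $x\in\sigma(v)$, let $d_x^v(u)$ be the number of neighbors of $x$ at time $u$ outside the family of $v$, and set
$$
\zeta_x^v:=\lim_{u\to\infty}e^{-bu}\,d_x^v(B_v+u).
$$
By Lemma \ref{l:BI}, all these limits exist and lie in $(0,\infty)$ almost surely, and each $\xi_i$ is Gamma$(1/b,1)$ distributed. For an ordering $\bx$ of $\sigma(v)$, put
\begin{equation}\label{e:rho}
\rho(v,\bx):=\sum_{i=1}^k\Big(\frac{k+1-i}{\xi_i}+\frac{i\,e^{-bA}}{\zeta^v_{x_i}}\Big),
\end{equation}
and define
\begin{equation}\label{e:c}
c:=\frac{\tau\,\Gamma(1/\alpha)}{b\prod_{i=1}^{k-1}(k+i\tau)}\;
\E\Big[\sum_{v\in\mV}e^{-\tau B_v}\sum_{\bx}\rho(v,\bx)^{-1/\alpha}\Big].
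\end{equation}
The elements of $\mV$ are neighbors of $o$, so
\begin{equation}\label{e:finite}
\E\sum_{v\in\mV}e^{-\tau B_v}\le\int_0^\infty ke^{(b-\tau)u}\,du=k.
\end{equation}
Since $\rho(v,\bx)\ge1/\xi_k$, it follows that $c<\infty$. Since $\mV$ is non-empty with positive probability, $c>0$.

\begin{theorem}\label{t:all}
With $\alpha$ as in \eqref{e:constants} and $c$ as in \eqref{e:c},
\begin{equation}\label{e:frechet}
\lim_{n\to\infty}\P\big(R_n(X_n)\le\lambda n^\alpha\big)=\exp\big(-c\lambda^{-1/\alpha}\big),\qquad\lambda>0.
\end{equation}
Moreover, the order $n^\alpha$ holds for all sources at once:
\begin{equation}\label{e:all.sources}
\lim_{\vep\downarrow0}\liminf_{n\to\infty}
\P\big(\vep n^\alpha\le R_n(x)\le\vep^{-1}n^\alpha\ \text{ for every vertex } x\big)=1.
\end{equation}
\end{theorem}

\begin{remark}
For $s=-1$ we have $\alpha=(k-2)/(k^2-1)$, so \eqref{e:all.sources} proves the conjecture of \cite{mp} for every $k\ge3$. For $s=0$ we have $\alpha=(k-1)/(k^2+k-1)$, the exponent in their lower bound for random $k$-trees.
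\end{remark}

\begin{remark}
The value of $\alpha$ can be understood as follows. About $ne^{-\tau\ell}$ vertices have age $\ell$ or more, and the side faces of a gate stay untouched for a time $\ell$ with probability $e^{-\kappa\ell}$. The oldest surviving gates thus have age about $\ell=\log n/(\tau+\kappa)$. The endpoints of their cut edges have degrees of order $e^{b\ell}=n^\alpha$.
\end{remark}

\section{Time to inform almost all vertices}\label{sec:most}

The gates in Proposition \ref{p:structure} enclose only $o(n)$ vertices. A typical vertex is reached much sooner, in a time comparable to its distance from the source. Let $I_n(r)$ be the number of vertices informed after $\lfloor r\rfloor$ rounds when the source is $X_n$.

\begin{theorem}\label{t:most}
There are constants $0<c_1<c_2<\infty$, depending only on $k$ and $s$, such that
$$
\frac{I_n(c_1\log n)}{n}\to0\qquad\text{and}\qquad\frac{I_n(c_2\log n)}{n}\to1
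$$
in probability as $n\to\infty$.
\end{theorem}

\begin{remark}
This replaces both bounds in \eqref{e:mp} by the optimal order. The proofs of \eqref{e:mp} bound the degrees of all relays on a route by one common threshold. We instead choose relays whose degrees are conditionally independent and have a bounded moment of order greater than $1$.
\end{remark}

\section{Proofs}\label{sec:proofs}

All proofs use the following convention. We choose $1\le m<n$, condition on $G_0,\dots,G_m$, and start the continuous-time process from $G(0)=G_m$. Let $T_n$ be the time at which it reaches $G_n$, and set
\begin{equation}\label{e:T}
T:=\tau^{-1}\log(W_n/W_m)-m^{-1/3},\qquad T^+:=T+2m^{-1/3}.
\end{equation}
By Lemma \ref{l:window},
\begin{equation}\label{e:window}
\P(T\le T_n\le T^+)\ge1-Cm^{-1/3}.
\end{equation}
Vertices are born with intensity $W_me^{\tau u}$ at time $u>0$. In particular, $G(T^+)$ has $O(n)$ vertices on average. All estimates are uniform in $G_0,\dots,G_m$. The constant $C$ may change from line to line and depends on neither $m$ nor $n$.

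\subsection{Proof of Proposition \ref{p:structure}}\label{sec:structure}

For a small $\eta>0$, put
$$
m:=\lceil n^{4\eta}\rceil,\qquad t:=\frac{(1-\eta)\log n}{\tau+\kappa},\qquad S:=T-t,\qquad M:=W_me^{\tau S}.
$$
The limits of $t/\log n$ and $S/\log n$ stay bounded away from zero as $\eta\downarrow0$. We may therefore fix $\eta$ so that $\min(t,S)\ge2\eta\log n$ for large $n$. Then
\begin{equation}\label{e:scales}
M=O(ne^{-\tau t}),\qquad Me^{-\kappa t}=O(n^\eta),\qquad e^{-t}\le n^{-2\eta},\qquad e^{-S}\le n^{-2\eta}.
\end{equation}
The expected number of vertices of $G(S)$ is $O(M)$, and $T\le T_n\le T^+$ whp.

A face is \emph{idle} if it is active at time $S$ and receives no vertex during $(S,T]$. Given the history up to time $S$, a set of active faces of total weight $w$ consists entirely of idle faces with probability $e^{-wt}$. Every active face has weight at least $1$. An \emph{old gate} is a gate of $G(S)$ that is still a gate of $G(T)$. Thus a gate of $G(S)$ is old with conditional probability $e^{-\kappa t}$. A gate is \emph{fresh} if all vertices of $\sigma(v_1)$ are born after time $0$.

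We also split the process into independent parts of bounded initial weight. If $s\in\{-1,0\}$, the \emph{seeds} are the active faces of $G_m$. If $s>0$, a face of $G_m$ of weight $1+sj$ is regarded as $j+1$ seeds with the same vertex set and weights $1,s,\dots,s$. Each seed receives vertices at a rate equal to its weight, and gains weight $s$ when it does. Since rates add, this does not change the process. There are $O(m)$ seeds, they grow independently, and each vertex born after time $0$ descends from exactly one of them. All $2k$ endpoints of the cut edges of a fresh gate descend from the same seed.

The first lemma collects first moment bounds for old gates.

\begin{lemma}\label{l:counts}
\leavevmode
\begin{itemize}
\item[(i)] Whp every old gate is fresh and is still a gate of $G(T^+)$.
\item[(ii)] The expected number of pairs consisting of a fresh old gate and an idle internal face of it tends to $0$.
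\item[(iii)] If $Z_j$ is the number of fresh old gates descending from the $j$th seed, then $\max_j\E Z_j\to0$ and $\sum_j\E[Z_j(Z_j-1)]\to0$.
\item[(iv)] Whp the interiors of old gates contain $o(n)$ vertices of $G(T^+)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) There are $O(Me^{-\kappa t})=O(n^\eta)$ old gates on average. Each is destroyed during $(T,T^+]$ with conditional probability at most $2\kappa m^{-1/3}=o(n^{-\eta})$.

The first vertex of a gate that is not fresh has a neighbor in $G_m$. Summing the weight of the faces containing $x$ over $x\in G_m$ gives $kW_m$. Hence $G(S)$ has on average $O(W_me^{bS})=O(Me^{-S})$ vertices with a neighbor in $G_m$. The expected number of old gates that are not fresh is therefore $O(n^\eta e^{-S})=o(1)$.

(ii) Let $w_v$ be the total weight at time $S$ of the faces created by the family of $v$. Then
\begin{equation}\label{e:family.weights}
\E\sum_{v:\,0<B_v\le S}w_v=\int_0^SW_me^{\tau u}\,ke^{\tau(S-u)}\,du=kSM.
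\end{equation}
A gate of $G(S)$ with first vertex $v$ has at most $w_v$ active internal faces, none of which is a side face. The expectation in (ii) is thus at most $kSMe^{-(\kappa+1)t}$, which tends to $0$ by \eqref{e:scales}.

(iii) By Lemma \ref{l:BI}, the number of descendants of a seed at time $S$ has second moment $O(e^{2\tau S})$. Hence $\E Z_j=O(e^{\tau S-\kappa t})=O(n^\eta/m)$.

Consider two distinct fresh old gates $g,g'$ from the same seed, with vertices $v_i$ and $v_i'$. If their interiors are disjoint, so are their sets of side faces. The expected number of such pairs, over all seeds, is $O(me^{2\tau S-2\kappa t})=O(n^{2\eta}/m)=o(1)$.

Otherwise we may assume that $v_1'$ is a descendant of $v_1$. Then $v_k'$ lies at least $k$ generations below $v_1$, so the faces it creates are internal for $g$. Of these, $k-1\ge1$ are side faces of $g'$ and are idle. Such a face determines $v_k'$, and hence $g'$. By (ii), the expected number of these pairs also tends to $0$.

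(iv) The family of $v$ has at most $w_v$ vertices at time $S$. If $v$ is the first vertex of a gate of $G(S)$, the internal faces produce on average at most $Cw_ve^{\tau t}$ further vertices by time $T^+$, independently of the side faces. By \eqref{e:family.weights}, the fresh old gates that survive until $T^+$ have interiors of expected total size
$$
O\big(SMe^{(\tau-\kappa)t}\big)=O\big(ne^{-\kappa t}\log n\big)=o(n).
$$
Together with (i), this proves (iv).
\end{proof}

Let $D:=e^{bt}\log^2n=n^{(1-\eta)\alpha}\log^2n$. Let $H$ be the spanning subgraph of $G_n$ formed by the edges with an endpoint of degree at most $D$, and let $d_H$ be its graph distance. The next lemma is the main structural step.

\begin{lemma}\label{l:local}
There is a constant $K$ such that whp the following hold.
\begin{itemize}
\item[(i)] Any two initial vertices are at $d_H$-distance at most $2$. So are any two of the vertices $v_1,\dots,v_k$ of an old gate.
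\item[(ii)] Every non-initial vertex $v$ of $G_n$ that is not the first vertex of an old gate satisfies $d_H(v,\sigma(v))\le K$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $J:=\lceil\kappa\rceil+1>k$ and $K:=2^{J+1}$. We work on the event $T\le T_n\le T^+$.

\medskip
\noindent\emph{Step 1: relays.} By \eqref{e:exp.moment} and a union bound, whp
\begin{equation}\label{e:low}
\begin{gathered}
\text{every vertex born after time $S$, and every non-initial vertex}\\
\text{with $d_v(S)\le k+J$, has degree at most $D$ at time $T^+$.}
\end{gathered}
\end{equation}
Indeed, each such vertex gains neighbors according to a $\BI(w,b)$ process with $w\le k+Jb$, run for a time at most $t+2$. It therefore violates \eqref{e:low} with probability at most $C\exp(-C^{-1}\log^2n)$. On the event \eqref{e:low},
\begin{equation}\label{e:relay}
\text{a face that is active at time $S$ and not idle has $d_H$-diameter at most $2$.}
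\end{equation}

For a face $f$ of $G(S)$ and an edge $e\subset f$, we define a face $f[e]\supset e$ that is active at time $S$. If $f$ is active, set $f[e]=f$. Otherwise $s=-1$, and the vertex attached to $f$ has subdivided it into $k$ faces, $k-2\ge1$ of which contain $e$. Pick one of these by a fixed rule, and repeat until an active face is reached. The face $f[e]$ is determined by the history up to time $S$.

For each of the boundedly many choices of $f$ and $e$ in $G_0$, the face $f[e]$ is idle with probability at most $e^{-t}$. If $f=\{v_1,\dots,v_k\}$ for an old gate, then $f[e]$ is internal. By Lemma \ref{l:counts}(i) and (ii), whp no such face is idle. Now (i) follows from \eqref{e:relay}.

\medskip
\noindent\emph{Step 2: explorations.} Let $v$ be a non-initial vertex of $G(S)$, and let $\chi=(\chi_2,\dots,\chi_J)$ be a sequence of colors, each black or white. At stage $1$, color $\sigma(v)$ white, color $v$ black, and declare $v$ explored.

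At stage $j$, call a face \emph{current} if it was created by an explored vertex, contains both colors, and has positive weight when only the attachments of explored vertices are counted. Let $\omega_j$ be the total weight of the current faces, counted in the same way. Stop if $j=J$, or if no unexplored vertex of $G(S)$ is attached to a current face. Otherwise explore the oldest such vertex, give it color $\chi_{j+1}$, and pass to stage $j+1$. Vertices are explored in order of birth, and the exploration depends only on $v$, $\chi$ and the history up to time $S$.

Suppose that $z\ne v$ is explored. The face $\{z\}\cup\sigma(z)\setminus\{x\}$ is monochromatic only if $x$ is the unique vertex of $\sigma(z)$ whose color differs from that of $z$. So at least $k-1$ of the faces created by $z$ become current. The number of current faces therefore increases by at least $k-1\ge1$ if $s\ge0$, and by at least $k-2\ge1$ if $s=-1$. In particular, there are at least $j$ current faces at stage $j$. Also, $\omega_1=k$, and each later step adds $b$ to $\omega_j$ if it creates a monochromatic face, and $\tau$ otherwise.

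Suppose that an all-black face has been created by stage $j$. Before the first such face appeared, at least $k-2$ black vertices other than $v$ were explored, and each of them added $\tau$. Hence $j\ge k$ and
\begin{equation}\label{e:cost}
\omega_j\ge k+(k-2)\tau+(j-k+1)b=\kappa+(j-k)b.
\end{equation}

We now rule out two kinds of exploration.

First, suppose that an exploration reaches stage $J$. In each current face $f$, choose by a fixed rule an edge $e_f$ with endpoints of different colors. The faces $f[e_f]$ are distinct. This is clear for $s\ge0$. For $s=-1$ it holds because no current face arises from another by repeated subdivision: the parent of every explored vertex other than $v$ is explored. So the faces $f[e_f]$ are all idle with conditional probability at most $e^{-Jt}\le e^{-(\kappa+1)t}$.

Second, suppose that an exploration stops at a stage $j$ with $k<j<J$, having created an all-black face. Its current faces are then active at time $S$, with total weight $\omega_j$. By \eqref{e:cost}, they are all idle with conditional probability at most $e^{-(\kappa+1)t}$.

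There are $O(M)$ pairs $(v,\chi)$ on average, and $Me^{-(\kappa+1)t}\to0$. Thus whp the following hold for all $v$ and $\chi$.
\begin{itemize}
\item[(A)] If the exploration reaches stage $J$, some face $f[e_f]$ is not idle.
\item[(B)] If it stops at a stage $k<j<J$ and has created an all-black face, some current face is not idle.
\end{itemize}

\medskip
\noindent\emph{Step 3: choice of the colors.} The rest of the argument is deterministic. Assume \eqref{e:low}, (A) and (B), and let $v$ be a non-initial vertex with $d_H(v,\sigma(v))>K$. By \eqref{e:low}, $v\in G(S)$. Define
$$
\phi(x):=\min\{d_H(x,\sigma(v)),K\}.
$$
We explore from $v$, maintaining an interval $[l,r]$ such that $\phi\le l$ on white vertices and $\phi\ge r$ on black vertices. Initially the interval is $[0,K]$. If a newly explored vertex $z$ has $\phi(z)\le(l+r)/2$, color it white and replace $l$ by $(l+r)/2$. Otherwise color it black and replace $r$ by $(l+r)/2$.

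The result is the exploration for some sequence $\chi$, so (A) and (B) apply to it. At every stage, $r-l\ge K2^{1-J}=4$. Since $\phi$ is $1$-Lipschitz for $d_H$, it follows from \eqref{e:relay} that every face that is active at time $S$ and contains both colors is idle. By (A), the exploration stops at a stage $j<J$, and all its current faces are idle.

If no all-black face has been created, then every face containing $v$ that was created by an explored vertex contains both colors. By induction on the order of birth, every younger neighbor of $v$ in $G(S)$ has then been explored. So $d_v(S)\le k+J$, and \eqref{e:low} gives $d_H(v,\sigma(v))=1$, a contradiction.

Hence there is an all-black face, and (B) forces $j=k$. The explored vertices $v=v_1,\dots,v_k$ are then all black and form a clique. So $\sigma(v_i)$ consists of $v_1,\dots,v_{i-1}$ and white vertices. For $i\ge2$ it is obtained from $\sigma(v_{i-1})$ by exchanging one white vertex for $v_{i-1}$. Since the exploration has stopped, $v_1,\dots,v_k$ form a gate of $G(S)$. Its active side faces are the current faces, which are idle. Thus $v$ is the first vertex of an old gate, and (ii) follows.
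\end{proof}

\begin{proof}[Proof of Proposition \ref{p:structure}]
We take the old gates, and let $U$ be the complement of the union of their interiors. By Lemma \ref{l:counts}, whp they are fresh gates of $G_n$ descending from distinct seeds, and $|U|=n-o(n)$. Their interiors are then disjoint, and (i) holds.

Let $v\in U$ be non-initial. By Lemma \ref{l:local}(ii), $v$ is within $d_H$-distance $K$ of a vertex of $\sigma(v)$. That vertex is initial or is an ancestor of $v$, and so it lies in $U$. Iterating and using Lemma \ref{l:height}, we reach an initial vertex within distance $O(\log n)$. In the same way, every vertex in the interior of an old gate is within distance $O(\log n)$ of $\{v_1,\dots,v_k\}$. Lemma \ref{l:local}(i) now gives (ii).
\end{proof}

\subsection{Proof of Theorem \ref{t:all}}

We keep the notation of Section \ref{sec:structure}. Fix $\lambda>0$ and put $r_n:=\lfloor\lambda n^\alpha\rfloor$. Given the graph, with degrees $d_x$, the probability that no cut edge of a gate $g$ is used in $r_n$ rounds is
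\begin{equation}\label{e:q}
q_g=\prod_{i=1}^k\Big(1-\frac{k+1-i}{d_{v_i}}\Big)^{r_n}\Big(1-\frac{i}{d_{x_i}}\Big)^{r_n}.
\end{equation}
For a fresh old gate, let $q_g^-$ and $q_g^+$ be the values of \eqref{e:q} for the degrees at times $T$ and $T^+$. In $q_g^+$ we ignore vertices attached to side faces of $g$ after time $T$, together with their descendants. Both $q_g^-$ and $q_g^+$ depend only on the growth of the seed of $g$. By Lemma \ref{l:counts}(i), whp the values in $G_n$ satisfy
\begin{equation}\label{e:sandwich}
q_g^-\le q_g\le q_g^+\qquad\text{for all old gates } g.
\end{equation}

\begin{lemma}\label{l:mean}
For either sign, $\E\sum_gq_g^\pm\to c\lambda^{-1/\alpha}$, where the sum is over fresh old gates.
\end{lemma}

\begin{proof}
We enumerate the gates by the oldest vertex $o$ of $\sigma(v_1)$, the vertex $v=v_1$, the ordering $\bx$, and the time gaps $a_i$ between the births of $v_i$ and $v_{i+1}$. The vertex $o$ is born at a time $u>0$, with intensity $W_me^{\tau u}$, and $v$ ranges over the set $\mV$ in its family. Measure $B_v$ from the birth of $o$, and let
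$$
\ell:=T-u-B_v-(a_1+\dots+a_{k-1})
$$
be the age of $v_k$ at time $T$. We need $\ell\ge t$.

Between the births of $v_i$ and $v_{i+1}$, the faces created by the family of $v$ have total weight $k+(i-1)\tau$, and the face prescribed for $v_{i+1}$ has weight $1$. After the birth of $v_k$, the side faces must stay untouched for a time $\ell$. So, for given $v$ and $\bx$, an old gate occurs with density
$$
\exp\Big(-\sum_{i=1}^{k-1}\big(k+(i-1)\tau\big)a_i-\kappa\ell\Big)\one\{\ell\ge t\}
$$
in the variables $a_1,\dots,a_{k-1}$. This event involves neither the growth from the face $\{v_1,\dots,v_k\}$ nor the growth outside the family of $v$, and these two are independent.

Change variables from $u$ to $\ell$. The factor $e^{\tau u}$ turns the rates $k+(i-1)\tau$ into $k+i\tau$, so that $\sum_ia_i$ acquires the law of $A$. With the random elements of Section \ref{sec:all}, we obtain
\begin{equation}\label{e:campbell}
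\begin{split}
\E\sum_gq_g^\pm&=\frac{W_me^{\tau T}}{\prod_{i=1}^{k-1}(k+i\tau)}\int_t^\infty e^{-(\tau+\kappa)\ell}F_n^\pm(\ell)\,d\ell,\\
F_n^\pm(\ell)&:=\E\sum_{v\in\mV}e^{-\tau B_v}\one\{B_v+A<T-\ell\}\sum_{\bx}q^\pm.
\end{split}
\end{equation}
Here $q^\pm$ is the expression \eqref{e:q} with
$$
d_{v_i}=k+1-i+\widetilde d_i(\ell^\pm),\qquad d_{x_i}=i+d^v_{x_i}(B_v+A+\ell^\pm),
$$
where $\ell^-=\ell$ and $\ell^+=\ell+2m^{-1/3}$.

Substitute $\ell=z+\log n/(\tau+\kappa)$. Then $e^{b\ell}=n^\alpha e^{bz}$ and $ne^{-(\tau+\kappa)\ell}=e^{-(\tau+\kappa)z}$. Moreover, $W_me^{\tau T}\sim\tau n$. For fixed $z$ we have $\ell\ge t$ for large $n$, and $T-\ell\to\infty$. By \eqref{e:rho}, almost surely
$$
q^\pm\to\exp\big(-\lambda e^{-bz}\rho(v,\bx)\big).
$$
By \eqref{e:finite}, we may pass to this limit inside $F_n^\pm$.

To pass to the limit in the integral over $z$, fix $p>1/\alpha$. Then
$$
q^\pm\le\exp(-r_n/d_{v_k})\le C(d_{v_k}/r_n)^p,
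$$
and $\E d_{v_k}^p\le Ce^{pb\ell}$ by Lemma \ref{l:BI}. Hence $F_n^\pm(\ell)\le C\min(1,e^{pbz})$ for $\ell\ge t$, with $C$ depending on $\lambda$. Since $pb>\tau+\kappa$, this bound is integrable against $e^{-(\tau+\kappa)z}\,dz$. Dominated convergence and the identity
$$
\int_{-\infty}^\infty e^{-(\tau+\kappa)z}\exp(-\lambda\rho e^{-bz})\,dz=\frac{\Gamma(1/\alpha)}{b}(\lambda\rho)^{-1/\alpha}
$$
show that \eqref{e:campbell} converges to $c\lambda^{-1/\alpha}$.
\end{proof}

Let $\Theta$ be the first round by which every old gate has had one of its cut edges used, with $\Theta=0$ if there are no old gates.

\begin{lemma}\label{l:theta}
We have $\P(\Theta\le r_n)\to\exp(-c\lambda^{-1/\alpha})$.
\end{lemma}

\begin{proof}
Whp the old gates are fresh and descend from distinct seeds. Cut edges of different old gates then have no common endpoint, so they are used independently. Hence
$$
\P(\Theta\le r_n)=\E\prod_g(1-q_g)+o(1).
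$$
By \eqref{e:sandwich}, it suffices to find the limit of $\E\prod_j\Pi_j^\pm$, where $\Pi_j^\pm$ is the product of $1-q_g^\pm$ over the fresh old gates from the $j$th seed. The variables $\Pi_j^\pm$ are independent for different $j$, and
$$
0\le\sum_{g\text{ from seed }j}q_g^\pm-(1-\Pi_j^\pm)\le Z_j(Z_j-1).
$$
By Lemmas \ref{l:counts}(iii) and \ref{l:mean}, the numbers $\E(1-\Pi_j^\pm)$ tend to $0$ uniformly in $j$, and their sum tends to $c\lambda^{-1/\alpha}$. Therefore $\prod_j\E\Pi_j^\pm\to\exp(-c\lambda^{-1/\alpha})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Wherever the rumor starts, it has to cross every gate of $G_n$. So whp
\begin{equation}\label{e:lower}
R_n(x)\ge\Theta\qquad\text{for all } x.
\end{equation}

An edge of $H$ is used in each round with probability at least $1/D$, and $H$ has $O(n)$ edges. By a union bound, whp every edge of $H$ is used in every block of $\lceil3D\log n\rceil$ consecutive rounds among the first $n$ rounds. By Proposition \ref{p:structure}, there is thus a deterministic $\Delta=O(D\log^2n)=o(n^\alpha)$ with the following property. Whp, if one vertex of a part is informed by round $r\le n-\Delta$, then the whole part is informed by round $r+\Delta$.

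Define $\Theta'$ like $\Theta$, but counting rounds after round $\Delta$. Define $\Theta''$ in the same way, counting after round $2\Delta+\Theta'$. Both have the law of $\Theta$. By Lemma \ref{l:theta}, whp $3\Delta+\Theta'+\Theta''\le n$.

If $x\in U$, then $U$ is informed by round $\Delta$. The rumor has entered every interior by round $\Delta+\Theta'$, and fills it in $\Delta$ more rounds. If $x$ lies in an interior, the rumor fills that interior by round $\Delta$, reaches $U$ by round $\Delta+\Theta'$, and then continues as before. So whp
\begin{equation}\label{e:upper}
\max_{x\in U}R_n(x)\le\Theta'+2\Delta,\qquad\max_xR_n(x)\le\Theta'+\Theta''+3\Delta.
\end{equation}
Since $X_n\in U$ whp, both \eqref{e:frechet} and \eqref{e:all.sources} follow from \eqref{e:lower}, \eqref{e:upper} and Lemma \ref{l:theta}.
\end{proof}

\subsection{Proof of Theorem \ref{t:most}}

From now on, $m$ is fixed while $n\to\infty$, and we let $m\to\infty$ at the end. Let $\Omega_n:=\{T\le T_n\le T^+\}$. For any non-negative random function $F$ on the vertices,
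\begin{equation}\label{e:typical}
\E\big[F(X_n)\one_{\Omega_n}\big]\le\frac1n\,\E\sum_{y\in G(T^+)}F(y).
\end{equation}
We write $N_v$ for the size of the family of $v$ at time $T^+$.

The first lemma supplies relays. At a time $u_0\le T$, let $\mE$ be a set of edges, and let $\mA$ be a set of faces, each containing an edge of $\mE$. Whenever a vertex is later attached to a face of $\mA$, add to $\mA$ those faces created by it that contain an edge of $\mE$. The \emph{relay} is the last vertex attached to a face of $\mA$ during $(u_0,T]$. It is adjacent to both endpoints of an edge of $\mE$. Let $Y$ be its degree at time $T^+$, with $Y=0$ if there is no relay.

\begin{lemma}\label{l:relay}
Suppose that $\mA$ has total weight at least $w>0$ at time $u_0$. Given the history up to $u_0$, the relay fails to exist with probability at most $e^{-w(T-u_0)}$. Moreover, for $0<p<w/b$, the conditional expectation of $Y^p$ is bounded by a constant depending only on $k,s,w,p$.
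\end{lemma}

\begin{proof}
By \eqref{e:affine} with $j=2$, the weight of $\mA$ never decreases. For $a\le T-u_0$, the probability that $\mA$ receives no vertex during $(T-a,T]$ is therefore at most $e^{-wa}$. This proves the first claim. It also shows that the relay $z$ satisfies
$$
\E\big[e^{pb(T-B_z)};\ z\text{ exists}\big]\le\frac{w}{w-pb}.
$$
Condition on the history up to the $i$th attachment to $\mA$, and on the event that this attachment is the last one before $T$. The faces of $\mA$ then receive nothing until time $T$, while all other faces evolve as usual. Hence $Y-k$ is stochastically dominated by a $\BI(k,b)$ process at time $T^+-B_z\le T-B_z+2$. By Lemma \ref{l:BI}, the conditional expectation of $Y^p$ is at most $Ce^{pb(T-B_z)}$. Summing over $i$ proves the second claim.
\end{proof}

The \emph{cost} of an edge of $G_n$ is the smaller of the degrees of its endpoints.

\begin{lemma}\label{l:route}
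There are constants $C_2<\infty$ and $\gamma\in(0,1)$, not depending on $m$, with the following property. On $\Omega_n$, outside an event of probability $o(1)$, there is a walk from $X_n$ to $G_m$ whose edges fall into two classes. The edges of the first class have cost at most $(\log n)^\gamma$ each and total cost at most $C_2\log n$. The edges of the second class have total cost $o(\log n)$.
\end{lemma}

\begin{proof}
Choose $p\in(1,\tau/b)$, $\gamma\in(1/p,1)$, and $\vep>0$ with $(1+2\vep)b<\tau$. Put
$$
h_1:=\frac{1+\vep}{\tau}\log\log n,\qquad h_2:=\frac{1+2\vep}{\tau}\log\log n.
$$
For a vertex $y$ born after time $0$, let $y_1,\dots,y_L=y$ be the part of its ancestral line born after time $0$, in order of birth. By Lemma \ref{l:height}, we may restrict attention to $L\le C_0\log n$. Call an index $i$ \emph{early} if $i<L$ and $B_{y_{i+1}}\le T-h_1$. Call it \emph{late} if $B_{y_i}>T-h_2$.

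Suppose that some index is neither early nor late. One possibility is that $B_y\le T-h_2$, which holds for $O(ne^{-\tau h_2})=o(n)$ vertices on average. The other is that $y$ belongs to the family of a vertex born after $T-h_1$ whose parent was born in $(0,T-h_2]$. The expected number of such $y$ is at most
$$
C\int_0^{T-h_2}W_me^{\tau u}\int_{T-h_1}^{T^+}ke^{s(u'-u)}e^{\tau(T^+-u')}\,du'\,du\le Cne^{-k(h_2-h_1)}=o(n).
$$
By \eqref{e:typical}, we may assume that every index of $X_n$ is early or late.

For late indices, the Cauchy--Schwarz inequality and Lemma \ref{l:BI} give
\begin{align*}
\E\sum_{y\in G(T^+)}\sum_{i\text{ late}}d_{y_i}(T^+)
&=\E\sum_{v:\,T-h_2<B_v\le T^+}d_v(T^+)N_v\\
&\le C\int_{T-h_2}^{T^+}W_me^{\tau u}e^{(b+\tau)(T^+-u)}\,du\le Cne^{bh_2}=o(n\log n).
\end{align*}
By \eqref{e:typical} and Markov's inequality, we may assume that the degrees at the late indices of $X_n$ sum to $o(\log n)$.

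For an early index $i$, apply Lemma \ref{l:relay} at time $u_0=B_{y_{i+1}}$. Let $\mE$ be the set of edges from $y_i$ to $\sigma(y_i)$, and let $\mA$ consist of the faces that contain such an edge and were not created by $y_{i+1}$. By \eqref{e:affine}, their weight is at least $k$ just before $u_0$, and hence at least $k+s=\tau$ at $u_0$. Let $z_i$ be the relay and $Y_i$ its degree.

These variables depend only on the family of $y_i$ with the family of $y_{i+1}$ removed. Identify each vertex born after time $0$ by the sequence of birth ranks among siblings along its line $y_1,\dots,y_L$, treating the vertices attached to faces of $G_m$ as siblings. For a fixed label $y$, the reduced families just described are independent for different $i$, when time in each is measured from the birth of $y_i$.

Condition on $B_{y_1}$ and on the history of each reduced family up to the birth of $y_{i+1}$. This determines $B_y$ and the early indices, and leaves the $Y_i$ independent. By Lemma \ref{l:relay}, their conditional $p$th moments are at most a constant $C_1\ge1$. The conditional probability that some relay is missing, or that some $Y_i$ exceeds $(\log n)^\gamma$, is at most
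$$
Le^{-\tau h_1}+LC_1(\log n)^{-\gamma p}=o(1).
$$
The variables $\min\{Y_i,(\log n)^\gamma\}$ have means at most $C_1$ and variances at most $C_1(\log n)^\gamma$. By Chebyshev's inequality, their sum exceeds $(C_0C_1+1)\log n$ with conditional probability $o(1)$. These bounds are uniform in the label. Summing over labels shows that on average $o(n)$ vertices of $G(T^+)$ violate them, and \eqref{e:typical} transfers them to $X_n$.

Now start the walk at $X_n$. From $y_i$ with $i$ early, go through $z_i$ to a vertex of $\sigma(y_i)$, using two edges of cost at most $Y_i$. From any other $y_i$, go directly to a vertex of $\sigma(y_i)$, at cost at most $d_{y_i}(T^+)$. Each such move ends in $G_m$ or at some $y_j$ with $j<i$. The resulting walk has the required properties with $C_2=2(C_0C_1+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:most}]
Let $X_n'$ be a second uniform vertex, chosen independently. It suffices to show that whp a rumor started at $X_n$ reaches $X_n'$ after more than $c_1\log n$ and at most $c_2\log n$ rounds.

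\medskip
\noindent\emph{Upper bound.} By \eqref{e:affine}, the faces containing any given edge of $G_m$ have total weight at least $1$. By Lemma \ref{l:relay}, whp the edge has a relay, and the degree of this relay is tight as $n\to\infty$. Since $m$ is fixed and $G_m$ is connected, on $\Omega_n$ the vertices of $G_m$ are joined to one another by walks of tight total cost. Combine such a walk with the walks of Lemma \ref{l:route} for $X_n$ and $X_n'$.

The rumor is at least as fast as a message that follows the combined walk, waiting at each step until the next edge is used. Given the graph and the walk, the waiting times are independent geometric variables, each with mean at most the cost of its edge. Their sum over edges of the first class has mean at most $2C_2\log n$ and variance at most $2C_2(\log n)^{1+\gamma}$. The remaining sum is $o(\log n)$ in probability. By \eqref{e:window}, with $c_2:=2C_2+1$,
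$$
\limsup_{n\to\infty}\P\big(X_n'\text{ is uninformed after }c_2\log n\text{ rounds}\big)\le Cm^{-1/3}.
$$
The left-hand side does not depend on $m$, so it is zero.

\medskip
\noindent\emph{Lower bound.} The rumor crosses at most one edge of a path per round, so it suffices to bound the distance from $X_n$ to $X_n'$. Order the initial vertices arbitrarily by age. The older neighbors of any vertex form a clique. Hence no inner vertex of a shortest path is younger than both of its neighbors on the path. Starting from its oldest vertex $o$, a shortest path therefore moves to younger vertices in both directions.

Put $h:=\log\log n$. If $B_o>h$, both ends of the path belong to the family of $o$. The expected number of such pairs of ends is at most
$$
\E\sum_{o:\,h<B_o\le T^+}N_o^2\le C\int_h^{T^+}W_me^{\tau u}e^{2\tau(T^+-u)}\,du=O(n^2e^{-\tau h})=o(n^2).
$$
Also, $G(h)$ has $o(n)$ vertices on average. Apart from these cases, if the distance is at most $j$, then $X_n'$ is the end of a path of some length $1\le i\le j$ that starts in $G(h)$ and continues through successively younger vertices born after time $h$.

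The first steps of such paths occur with intensity $kW_me^{\tau h}e^{b(u-h)}$ at time $u>h$. Each later step occurs with intensity $ke^{ba}$ after a delay $a$. With $\theta:=b+1/2$, the expected sum of $e^{-\theta(B_y-h)}$ over these paths of length $i$, where $y$ is the last vertex, is therefore $W_me^{\tau h}(2k)^i$. The expected number of them with length at most $j$ that end in $G(T^+)$ is thus at most
$$
W_me^{\tau h}e^{\theta T^+}(2k)^{j+1}=O\big((\log n)^\tau\,n^{1-1/(2\tau)}(2k)^j\big).
$$
This is $o(n)$ if $j\le c_1\log n$ with $c_1<1/(2\tau\log(2k))$. Using \eqref{e:typical} and \eqref{e:window}, and letting $m\to\infty$, completes the proof.
\end{proof}

\section{Appendix}

The first lemma recalls classical facts about linear birth processes with immigration; see, for example, \cite{resnick} and \cite{wr}.

\begin{lemma}\label{l:BI}
Let $N$ be a $\BI(w,\beta)$ process with $w,\beta>0$. Its jumps have intensity $we^{\beta u}$ at time $u$, and $e^{-\beta u}N(u)$ converges almost surely to a Gamma$(w/\beta,1)$ variable. Furthermore,
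\begin{equation}\label{e:exp.moment}
\E\exp\big(\tfrac12e^{-\beta u}N(u)\big)\le3^{w/\beta},\qquad u\ge0.
\end{equation}
In particular, $\E N(u)^p=O(e^{p\beta u})$ for every $p>0$, uniformly over bounded $w$.
\end{lemma}

\begin{proof}
The variable $N(u)$ is negative binomial, with
$$
\E x^{N(u)}=\big(1-(x-1)(e^{\beta u}-1)\big)^{-w/\beta},
$$
and $e^{-\beta u}(w+\beta N(u))$ is a positive martingale. These facts give the intensity, the convergence and the law of the limit. For $x=\exp(\frac12e^{-\beta u})$ we have $x-1\le\frac23e^{-\beta u}$, which gives \eqref{e:exp.moment}.
\end{proof}

\begin{lemma}\label{l:window}
The times in \eqref{e:T} satisfy \eqref{e:window}.
\end{lemma}

\begin{proof}
The time $T_n$ is a sum of independent exponential variables with rates $W_m,\dots,W_{n-1}$. Its mean differs from $\tau^{-1}\log(W_n/W_m)$ by at most $1/W_m\le1/(2m)$, and its variance is at most $C/m$. The claim follows from Chebyshev's inequality.
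\end{proof}

\begin{lemma}\label{l:height}
There is a constant $C_0=C_0(k,s)$ such that whp every ancestral line in $G_n$ has at most $C_0\log n$ vertices.
\end{lemma}

\begin{proof}
Fix $m$, start from $G_m$, and count generations from the vertices attached to faces of $G_m$. These are born with intensity $W_me^{su}$. Put $\theta:=s+2k$, so that $\int_0^\infty e^{-\theta a}ke^{sa}\,da=1/2$. The expected sum of $e^{-\theta B_v}$ over generation $j$ is then at most $W_m2^{-j}$. Hence generation $j$ appears by time $T^+$ with probability at most $W_m2^{-j}e^{\theta T^+}$.

This tends to $0$ for $j\ge(C_0-1)\log n$, provided that $(C_0-1)\log2>\theta/\tau$. An ancestral line has at most $m$ vertices in $G_m$. By \eqref{e:window}, the claim fails with probability at most $Cm^{-1/3}+o(1)$, and $m$ is arbitrary.
\end{proof}

\end{document}
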